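\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rr}{\mathrm{r}}
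\newcommand{\rvs}{\mathrm{vs}}
\newcommand{\Sev}{S_{\mathrm{ev}}}
\newcommand{\Scd}{S_{\mathrm{cd}}}
\newcommand{\Sac}{S_{\mathrm{ac}}}
\newcommand{\Scr}{S_{\mathrm{cr}}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2.}}

\begin{document}

\title[Well-posedness of a moist hydrostatic atmosphere]{A Short Proof of Strong Well-posedness for a Moist Compressible Hydrostatic Atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ma and Z\"ochling on strong well-posedness of the moist compressible primitive equations with phase changes, on any finite time interval and for data near equilibrium. The solution is constructed in Eulerian coordinates from energy estimates for the heat, Lam\'e and transport equations and from two fixed-time bounds on the nonlinearity. One assertion of the original theorem, the $\rH^1(0,\tau;\rH^2)$-regularity of the averaged density, is proved along the characteristics and is shown to be false in the fixed frame.
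\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
In large-scale models of the atmosphere, the hydrostatic law takes the place of the vertical momentum equation. For compressible moist air, this law ties the vertical profile of the density to the temperature and to the amounts of vapor, cloud water and rain. Ma and Z\"ochling \cite[Theorem~3.2]{MZ:26} proved that the resulting system has a unique strong solution on any prescribed interval $[0,\tau]$ if the data are close enough to a dry state of rest. The aim of this article is to prove their theorem by elementary means.

\smallskip
\noindent
We first recall where the difficulties lie. Let $U$ collect the perturbations of the horizontal velocity, the temperature and the mixing ratios. The vertical velocity $w$ has to be recovered from the continuity equation, and so it depends nonlocally on $\dt U$. This puts a nonlocal operator in front of the time derivative of the temperature, and it makes $w\,\dz U$ a term of top order. In addition, the phase changes produce terms such as $q_\rv^+$, which are neither differentiable nor quadratically small. The proof in \cite{MZ:26} combines a moisture-dependent Lagrangian transformation, sectoriality of a product of non-commuting operators, maximal regularity for an operator matrix, term-by-term estimates in mixed and anisotropic norms, and an auxiliary nonlinear equation for the vapor.

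\smallskip
\noindent
The following three observations allow us to construct the solution without these tools.
\begin{enumerate}[(i)]
\item The vertical mean of the linearized temperature solves a heat equation on $\T^2$. Once the mean is known, the temperature itself solves a heat equation.
\item At any time at which the unknowns are small in $\rH^2$ and $\dt U$ is small in $\rH^1$, the equations force $U$ to be small in $\rH^3$. This applies in particular to the initial data. We may therefore keep $\dz U$ in the algebra $\rH^2$ at all times, and two product rules give all the estimates of the nonlinearity.
\item It suffices to bound the nonlinearity in $\rH^1$ and its differences in $\rL^2$, at fixed time. The second bound gives the time regularity when applied to two instants, the contraction when applied to two iterates, and uniqueness when applied to two solutions. An exponential weight in time absorbs every Lipschitz term of lower order, so the phase changes need no separate treatment.
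\end{enumerate}

\smallskip
\noindent
One assertion of \cite[Theorem~3.2]{MZ:26} has to be read with care. The averaged density is stated there to lie in $\rH^1(0,\tau;\rH^2(\T^2))$. The fixed point argument of \cite{MZ:26} concerns the density in Lagrangian coordinates, and we prove the assertion in that form. In Eulerian coordinates it is false, see Proposition~\ref{prop:sharp}. All other assertions are proved as stated. We also obtain $\rH^3$-bounds that are uniform in time, and the fall velocity of rain need not be small.

\smallskip
\noindent
We turn to earlier work and to the origin of our tools. The moisture model is due to Klein and Majda \cite{KM:06} and Hittmeir and Klein \cite{HK:18}. Hittmeir, Klein, Li and Titi analyzed it for a given velocity \cite{HKLT:17} and for the primitive equations in pressure coordinates \cite{HKLT:20}. Its coupling to the compressible Navier--Stokes equations is treated in \cite{DKLT:24,BHMZ:25}. For the dry compressible primitive equations, see \cite{LT:21,HIRZ:25} and, with heat conduction, \cite{Z:26,KLLT:26}.

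The closest works are \cite{Z:26,MZ:26}. We take from them the representation of the density in Section~\ref{sec:model}, and the nonlocal operator in \eqref{eq:Mstar} was also found there. Both are derived again below, and no result of these papers is used. In the absence of gravity, Klein, Li, Liu and Titi \cite{KLLT:26} split the energy equation into its vertical mean and its fluctuation, which is related to (i). The remaining devices are classical. They are the Eulerian splitting into a transport and a parabolic problem \cite{Val:83}, the recovery of spatial regularity from time derivatives \cite{MN:83}, contraction in a weak norm on a set bounded in a strong norm \cite{Kat:75}, which is also used in \cite{MZ:26}, and Bielecki's weighted norm \cite{Bie:56}.

\smallskip
\noindent
Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} contains the statements. In Section~\ref{sec:quasi} the system is put into quasilinear form. Sections~\ref{sec:linear} and~\ref{sec:nonlinear} provide the linear and the nonlinear estimates, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:sharp}, on which the main theorem does not depend, gives the counterexample.

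\section{Description of the model}\label{sec:model}
\noindent
Let $\Omega=\T^2\times(0,1)$ and $0<\tau<\infty$. The unknowns are the dry-air density $\rho$, denoted by $\rho_\rd$ in \cite{MZ:26}, the velocity $u=(v,w)\in\R^2\times\R$, the pressure $p$, the temperature $T$ and the mixing ratios $q=(q_\rv,q_\rc,q_\rr)$. The subscript $\rH$ refers to the horizontal variables. We set
\begin{gather*}
Q:=1+q_\rv+q_\rc+q_\rr,\qquad \Theta:=(1+q_\rv)T,\qquad \rD_t:=\dt+v\cdot\nablaH+w\,\dz,\\
\rL_\rH:=\mu\Delta+(\mu+\lambda)\nablaH\divH,\qquad \mu>0,\quad 2\mu+\lambda>0 .
\end{gather*}
With gravity $g>0$ and the other constants normalized as in \cite{MZ:26}, the system is
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
\dt\rho+\div(\rho u)&=0,\qquad \dz p=-g\rho Q,\qquad p=\rho\Theta,\\
\rho Q\,\rD_tv-\rL_\rH v+\nablaH p&=V\rho q_\rr\dz v,\\
Q\,\rD_tT-\Delta T+\Theta\div u&=Vq_\rr\dz T-\Sev+\Scd,\\
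\rD_tq_\rv-\Delta q_\rv&=\Sev-\Scd,\\
\rD_tq_\rc-\Delta q_\rc&=\Scd-\Sac-\Scr,\\
\rD_tq_\rr-\Delta q_\rr&=\rho^{-1}\dz(\rho q_\rr V)+\Sac+\Scr-\Sev,
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{eq:bc}
\dz v=0,\quad \dz T=0,\quad \dz q=0,\quad w=0\qquad\text{at } z=0,1 .
\end{equation}
The conversion rates are
\begin{align*}
\Sev&=\Theta Q^{-1}(q_\rvs-q_\rv)^+q_\rr, & \Sac&=(q_\rc-1)^+,\\
\Scd&=(q_\rv-q_\rvs)q_\rc+(q_\rv-q_\rvs)^+, & \Scr&=q_\rc q_\rr,
\end{align*}
where $q_\rvs=q_\rvs(p,T)$ is the saturation mixing ratio.

Throughout, $\|\cdot\|_k$ is the norm of $\rH^k$, so that $\|\cdot\|_0$ is the $\rL^2$-norm. Functions on $\T^2$ are also regarded as functions on $\Omega$. For $k=2,3$, the space $\rH^k_\rN$ consists of all $f\in\rH^k(\Omega)$ with $\dz f=0$ at $z=0,1$. The fall velocity $V$ of rain is a given smooth function, and we fix $\Lambda$ with
\[
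\|V(t)\|_2+\|\dt V(t)\|_1\le\Lambda\qquad\text{for } t\in[0,\tau].
\]

We now solve the first line of \eqref{eq:full} for $\rho$, $p$ and $w$. Write $If:=\int_0^zf\,\rd z'$ and $\bar f:=\int_0^1f\,\rd z$, and put
\[
\kappa:=gQ/\Theta,\qquad B:=\Theta^{-1}e^{-I\kappa},\qquad \hat B:=B/\bar B,\qquad b:=\bar{\hat Bv}.
\]
Given $p=\rho\Theta$, the hydrostatic law reads $\dz\log p=-\kappa$. It says that $\rho/B$ is independent of $z$, that is,
\begin{equation}\label{eq:rho}
\rho=\bar\rho\,\hat B,\qquad p=\bar\rho\,\hat B\,\Theta .
\end{equation}
Let $\varphi:=\rho^{-1}(\dt\rho+\divH(\rho v))$. The continuity equation and the boundary conditions for $w$ hold if and only if $\rho w=-I(\rho\varphi)$ and $\bar{\rho\varphi}=0$. The last condition is
\begin{equation}\label{eq:avg}
\dt\bar\rho+\divH(\bar\rho\,b)=0 .
\end{equation}
It can also be written as $\varphi=\Pi\varphi$, where $\Pi f:=f-\bar{\hat Bf}$. Since $\Pi$ annihilates functions independent of $z$, we have $\Pi\,\dt\log\rho=\Pi\,\dt\log B$. Under \eqref{eq:avg} we thus obtain
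\begin{equation}\label{eq:w}
w=-\rho^{-1}I(\rho\varphi),\qquad
\varphi=\Pi\big(\rho^{-1}\divH(\rho v)-\Theta^{-1}\dt\Theta-I\dt\kappa\big).
\end{equation}
The \emph{reformulated system} for $(\bar\rho,v,T,q)$ consists of \eqref{eq:avg}, the last five equations of \eqref{eq:full} and the Neumann conditions, with $\rho,p,w$ defined by \eqref{eq:rho} and \eqref{eq:w}. This is the reformulated system of \cite{MZ:26}. For a strong solution, the equations hold almost everywhere and $\bar\rho$, $\Theta$, $Q$ are positive. By the above, the reformulated system is equivalent to \eqref{eq:full}--\eqref{eq:bc}.

\section{Main results}\label{sec:main}
\noindent
Fix $\bar\rho^\ast,T^\ast>0$. As in \cite[Sections~3 and~7]{MZ:26}, the temperature $T^\ast$ is taken in the cutoff regime, so that $q_\rvs=0$ for $T$ near $T^\ast$. The equilibrium $(\bar\rho,v,T,q)=(\bar\rho^\ast,0,T^\ast,0)$ has the density
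\[
\rho^\ast(z)=\bar\rho^\ast\hat B^\ast(z),\qquad \hat B^\ast(z)=\frac{\sigma e^{-\sigma z}}{1-e^{-\sigma}},\qquad \sigma:=\frac g{T^\ast}.
\]
We denote the perturbations by
\[
\xi:=\bar\rho-\bar\rho^\ast,\qquad \theta:=T-T^\ast,\qquad U:=(v,\theta,q),\qquad Y:=(\xi,U).
\]

\begin{asu}\label{asu}
The initial value $Y_0=(\xi_0,U_0)$ belongs to $\rH^2(\T^2)\times\rH^2_\rN$, the compatibility quantity $U_1=\dt U|_{t=0}$ belongs to $\rH^1(\Omega)$, and
\[
\|Y_0\|_2+\|U_1\|_1\le\eps^2 .
\]
Here $U_1$ is specified by the equations for $v,T,q$: they hold at $t=0$ when $Y$ is replaced by $Y_0$ and $\dt U$ by $U_1$, also in \eqref{eq:w}.
\end{asu}
\noindent
This is \cite[Assumption~3.1]{MZ:26} without the condition on $\dt\bar\rho|_{t=0}$, which we do not need.

\begin{thm}[Strong well-posedness near equilibrium]\label{thm:main}
Let $\tau>0$. There is $\eps_0>0$, depending only on $\tau,\bar\rho^\ast,T^\ast,\Lambda$ and the fixed parameters of the model, such that the following holds under Assumption~\ref{asu} with $\eps\in(0,\eps_0)$.
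\begin{enumerate}[(a)]
\item The reformulated system has a strong solution with $Y(0)=Y_0$ and
\begin{align*}
v,\,T,\,q&\in\rH^1(0,\tau;\rH^2(\Omega))\cap\rL^\infty(0,\tau;\rH^3(\Omega))\cap\rH^2(0,\tau;\rL^2(\Omega)),\\
\bar\rho&\in\rC([0,\tau];\rH^2(\T^2))\cap\rC^1([0,\tau];\rH^1(\T^2))\cap\rH^2(0,\tau;\rL^2(\T^2)),\\
\bar\rho\circ\rX&\in\rH^1(0,\tau;\rH^2(\T^2))\cap\rH^2(0,\tau;\rL^2(\T^2)).
\end{align*}
Here $\rX$ is the flow of $b$ on $\T^2$, and $(\bar\rho\circ\rX)(t,\cdot):=\bar\rho(t,\rX(t,\cdot))$.
\item It is the only strong solution with these data, of any size, such that $Y\in\rC([0,\tau];\rH^2)$ and $U\in\rC^1([0,\tau];\rH^1)$.
\item With $\rho,p,w$ from \eqref{eq:rho} and \eqref{eq:w}, it is the unique strong solution of \eqref{eq:full}--\eqref{eq:bc} in this class, and on $[0,\tau]\times\Omega$
\[
\tfrac12\rho^\ast\le\rho\le\tfrac32\rho^\ast\qquad\text{and}\qquad\tfrac12T^\ast\le T\le\tfrac32T^\ast .
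\]
\end{enumerate}
\end{thm}
\noindent
The class in (b) contains the solution class of \cite[Theorem~3.2]{MZ:26}. In \cite[Lemma~7.1]{MZ:26}, the function $V$ is assumed to be small in a norm that controls $\Lambda$. In that case $\eps_0$ does not depend on $V$. The next statement shows that the flow cannot be omitted in the last line of (a).

\begin{prop}\label{prop:sharp}
Let $V=0$. For every $\eps\in(0,\eps_0)$ there are data satisfying Assumption~\ref{asu}, and also \cite[Assumption~3.1]{MZ:26}, for which $\bar\rho\notin\rH^1(0,\tau;\rH^2(\T^2))$.
\end{prop}

\section{Quasilinear formulation of the model}\label{sec:quasi}
\noindent
The nonlinear terms will not be expanded. We only record how they are built.

\begin{defn}\label{def}
A \emph{coefficient} is an expression $a(Y)$ obtained from constants and the components of $Y$ by finitely many of the following operations: sums, products, the exponential, $I$, vertical averaging, and taking the reciprocal of a coefficient whose value at $Y=0$ is positive on $[0,1]$. Note that $a(0)$ is always a smooth function of $z$ alone.

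A \emph{column operator} is a finite sum of compositions of $I$, vertical averaging and multiplications by coefficients.

A \emph{first-order term} is a finite sum of expressions $K(Y)\,\partial(a(Y))$, where $K$ is a column operator, $a$ is a coefficient, $\partial\in\{\partial_x,\partial_y,\dz\}$ and $\partial(a(0))=0$.

The same names are used for vectors and matrices with such entries.
\end{defn}
\noindent
For example, $Q$, $\Theta^{\pm1}$, $\kappa$, $\hat B$, $\rho^{\pm1}$, $p$ and $b$ are coefficients, and $\Pi$ is a column operator. By \eqref{eq:w} and the chain rule for $\dt\Theta$ and $\dt\kappa$, each of $\varphi$ and $w$ is the sum of a column operator applied to $\dt(\theta,q)$ and a first-order term.

From $\dz(\rho w)=-\rho\varphi$ and $\dz\log\rho=-\kappa-\Theta^{-1}\dz\Theta$ we get
\[
\Theta\,\dz w=gQw-\Theta\varphi+w\,\dz\Theta .
\]
The equations for $U$ therefore read
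\begin{equation}\label{eq:expl}
\left\{
\begin{aligned}
&\rho Q\,\dt v-\rL_\rH v+w\rho Q\,\dz v=-\rho Q\,v\cdot\nablaH v-\nablaH p+V\rho q_\rr\dz v,\\
&Q\,\dt\theta+(gQw-\Theta\varphi)-\Delta\theta+w\,(Q\,\dz\theta+\dz\Theta)\\
&\hspace{3cm}=-Q\,v\cdot\nablaH\theta-\Theta\divH v+Vq_\rr\dz\theta+S_\theta,\\
&\dt q-\Delta q+w\,\dz q=-v\cdot\nablaH q+\big(V\rho^{-1}\dz(\rho q_\rr)+q_\rr\dz V\big)e_\rr+S_q .
\end{aligned}
\right.
\end{equation}
Here $e_\rr$ is the unit vector of the rain component, and $S=(0,S_\theta,S_q)$ collects the conversion terms. Near $U=0$, the vector $S$ is a Lipschitz function of $U\in\R^6$ with $S(0)=0$. The proof of Theorem~\ref{thm:main} uses nothing else about the phase changes.

Put $A:=\operatorname{diag}(\rL_\rH,\Delta,\Delta)$, and move the first-order part of $gQw-\Theta\varphi$ to the right. Then \eqref{eq:expl} takes the form
\begin{equation}\label{eq:quasi}
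\begin{gathered}
M(Y)W-AU+w\,N(Y)\dz U=G(Y,V),\qquad w=K(Y)W+w_0(Y),\\
G(Y,V)=G_0(Y)+VG_1(Y)+q_\rr\,\dz V\,e_\rr+S(U),
\end{gathered}
\end{equation}
with $W=\dt U$. Here $M$ and $K$ are column operators, $N$ is a matrix of coefficients, and $w_0,G_0,G_1$ are first-order terms.

Only $M_\ast:=M(0)$ has to be computed. Take $Y=0$, $\dt q=0$ and $\dt\theta=h$. Then \eqref{eq:w} gives $-T^\ast\varphi=\Pi(h-\sigma Ih)$. Since $\hat B^\ast(h-\sigma Ih)=\dz(\hat B^\ast Ih)$, we find
\[
-T^\ast\varphi=h-\sigma Ih-\hat B^\ast(1)\,\bar h,\qquad
gw=\sigma Ih-\hat B^\ast(1)(e^{\sigma z}-1)\,\bar h .
\]
Hence $gw-T^\ast\varphi=h-\beta\bar h$ with $\beta(z):=\sigma e^{\sigma z}/(e^\sigma-1)$. It follows that
\begin{equation}\label{eq:Mstar}
M_\ast W=\big(\rho^\ast W_v,\ 2W_\theta-\beta\,\bar{W_\theta}+K_\ast W_q,\ W_q\big),\qquad \bar\beta=1,
\end{equation}
where $K_\ast$ is a column operator evaluated at $Y=0$, and so is bounded on every $\rH^k$. The map $h\mapsto2h-\beta\bar h$ has the inverse $h\mapsto\frac12(h+\beta\bar h)$. Thus $M_\ast$ is an isomorphism of every $\rH^k$. Finally, we write \eqref{eq:quasi} as
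\begin{equation}\label{eq:F}
\begin{gathered}
M_\ast\dt U-AU=F(Y,\dt U,V),\\
F(Y,W,V):=(M_\ast-M(Y))W-\big(K(Y)W+w_0(Y)\big)N(Y)\dz U+G(Y,V).
\end{gathered}
\end{equation}

\section{Linear theory}\label{sec:linear}
\noindent
From now on, $C$ denotes constants that depend only on the quantities listed in Theorem~\ref{thm:main}. Even reflection in $z$ identifies $\rL^2$, $\rH^1$, $\rH^2_\rN$ and $\rH^3_\rN$ with the even functions in the corresponding Sobolev spaces on $\T^2\times(\R/2\mathbb Z)$. The Fourier symbol of $-\rL_\rH$ is $\mu|n|^2+(\mu+\lambda)\,n_\rH\otimes n_\rH\ge\min\{\mu,2\mu+\lambda\}|n|^2$. Consequently,
\begin{equation}\label{eq:ell}
1-A\colon\rH^{k+2}_\rN\to\rH^k\quad\text{is an isomorphism for } k=0,1,
\end{equation}
and $-A$ is self-adjoint and non-negative in $\rL^2$, with form domain $\rH^1$. We work in the spaces
\begin{align*}
\E_0&:=\rH^1(0,\tau;\rL^2)\cap\rL^2(0,\tau;\rH^2_\rN)\hookrightarrow\rC([0,\tau];\rH^1),\\
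\E_1&:=\{U\in\rL^\infty(0,\tau;\rH^3): U,\ \dt U\in\E_0\},
\end{align*}
with the energies
\begin{align*}
E_0(U;t)&:=\sup_{s\le t}\|U(s)\|_1^2+\int_0^t\big(\|\dt U\|_0^2+\|U\|_2^2\big)\,\rd s,\\
E_1(U;t)&:=\sup_{s\le t}\|U(s)\|_3^2+E_0(\dt U;t).
\end{align*}
Elements of $\E_1$ are continuous in $\rH^2$, so their $\rH^3$-bound holds at every time.

\begin{lem}\label{lem:par}
Consider the problem $M_\ast\dt U-AU=f$, $U(0)=U_0$, and let $t\in[0,\tau]$.
\begin{enumerate}[(a)]
\item If $U_0\in\rH^1$ and $f\in\rL^2(0,\tau;\rL^2)$, there is a unique solution $U\in\E_0$, and
\[
E_0(U;t)\le C\Big(\|U_0\|_1^2+\int_0^t\|f\|_0^2\,\rd s\Big).
\]
The same holds on every shorter time interval, with the same constant.
\item If $U_0\in\rH^3_\rN$ and $f\in\rH^1(0,\tau;\rL^2)\cap\rL^\infty(0,\tau;\rH^1)$, then $U\in\E_1$, and
\[
E_1(U;t)\le C\Big(\|U_0\|_3^2+\sup_{s\le t}\|f(s)\|_1^2+\int_0^t\|\dt f\|_0^2\,\rd s\Big).
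\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The assertion is standard for a single equation $\alpha\,\dt U-A_0U=f$, where $\alpha(z)>0$ is smooth and $A_0$ is $\Delta$ or $\rL_\rH$. Indeed, one expands in eigenfunctions of $\alpha^{-1}A_0$, which is self-adjoint in $\rL^2$ with weight $\alpha$, tests with $U+\dt U$, and obtains the $\rH^2$-bound from \eqref{eq:ell}. The same applies to the heat equation on $\T^2$. In view of \eqref{eq:Mstar}, this determines $v$ and $q$. There remains
\begin{equation}\label{eq:theta}
2\dt\theta-\beta\,\dt\bar\theta-\Delta\theta=h:=f_\theta-K_\ast\dt q\in\rL^2(0,\tau;\rL^2).
\end{equation}
We solve, one after the other, the heat equations
\begin{equation}\label{eq:two}
\begin{aligned}
\dt\zeta-\Delta_\rH\zeta&=\bar h &&\text{on }\T^2, & \zeta(0)&=\bar{\theta_0},\\
2\dt\theta-\Delta\theta&=h+\beta\,\dt\zeta &&\text{on }\Omega, & \theta(0)&=\theta_0,
\end{aligned}
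\end{equation}
the second with Neumann conditions. Average the second equation and use $\bar\beta=1$ and the first equation. This gives $(2\dt-\Delta_\rH)(\bar\theta-\zeta)=0$. Hence $\bar\theta=\zeta$, and $\theta$ solves \eqref{eq:theta} with the required bound. Conversely, averaging \eqref{eq:theta} shows that each of its solutions satisfies \eqref{eq:two} with $\zeta=\bar\theta$. This proves uniqueness.

(b) Let $W\in\E_0$ be the solution from (a) with right-hand side $\dt f$ and initial value $M_\ast^{-1}(AU_0+f(0))\in\rH^1$. Put $\tilde U(t):=U_0+\int_0^tW\,\rd s$. The function $M_\ast\dt\tilde U-A\tilde U-f$ vanishes at $t=0$ and has zero time derivative. So $\tilde U=U$, and (a) bounds $E_0(\dt U;t)$. The $\rH^3$-bound follows from \eqref{eq:ell} and $(1-A)U=f-M_\ast W+U$.
\end{proof}
\noindent
For the density we use the usual transport estimate. The case $k=3$ is needed only in Section~\ref{sec:sharp}.

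\begin{lem}\label{lem:trans}
Let $k\in\{1,2,3\}$ and $l=\max\{k,2\}$. On $\T^2$, let $b\in\rL^1(0,\tau;\rH^{l+1})$, $f\in\rL^1(0,\tau;\rH^k)$ and $\xi_0\in\rH^k$. Then the problem $\dt\xi+\divH(\xi b)=f$, $\xi(0)=\xi_0$, has a unique solution in $\rL^\infty(0,\tau;\rH^1)$. It belongs to $\rC([0,\tau];\rH^k)$, and
\[
\|\xi(t)\|_k\le\exp\Big(C\int_0^t\|b\|_{l+1}\,\rd s\Big)\Big(\|\xi_0\|_k+\int_0^t\|f\|_k\,\rd s\Big).
\]
\end{lem}

\begin{proof}
For smooth data, solve by characteristics, apply $\partial^\gamma$ with $|\gamma|\le k$, test with $\partial^\gamma\xi$, and integrate the term $b\cdot\nablaH\partial^\gamma\xi$ by parts. The remaining products have the form $\nablaH^ib\,\nablaH^j\xi$ with $i\ge1$ and $i+j\le k+1$. They are bounded in $\rL^2$ by $C\|b\|_{l+1}\|\xi\|_k$, by H\"older's inequality with exponents $(\infty,2)$ if $i<l$, $(4,4)$ if $i=l$, and $(2,\infty)$ if $i=l+1$. Gronwall's inequality gives the estimate.

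Mollification and weak compactness give a solution for general data, which is weakly continuous in $\rH^k$. Testing the equation for a difference of two solutions with that difference gives uniqueness. The estimate can therefore be restarted at any time $t_0$, forward or backward. It yields $\limsup_{t\to t_0}\|\xi(t)\|_k\le\|\xi(t_0)\|_k$, and strong continuity follows.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}
\noindent
In this section all functions are independent of time, and $\|V\|_2,\|V'\|_2\le\Lambda$. We write $\delta$ for the difference between an unprimed and a primed quantity, for instance $\delta Y=Y-Y'$ and $\delta a=a(Y)-a(Y')$. We use the two product rules
\begin{equation}\label{eq:prod}
\|fh\|_k\le C\|f\|_{\max\{k,2\}}\|h\|_k\quad(0\le k\le3),\qquad\|fh\|_0\le C\|f\|_1\|h\|_1,
\end{equation}
which follow from $\rH^2\hookrightarrow\rL^\infty$ and $\rH^1\hookrightarrow\rL^4$. We also use that $I$ and vertical averaging are bounded on each $\rH^k$.

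\begin{lem}\label{lem:coef}
Fix a coefficient $a$, a column operator $K$ and a first-order term $R$.
\begin{enumerate}[(a)]
\item Let $k\in\{1,2,3\}$ and $l=\max\{k,2\}$. If $\|Y\|_l$ and $\|Y'\|_l$ are small enough, then $\|a(Y)\|_l\le C$ and $\|\delta a\|_k\le C\|\delta Y\|_k$.
\item If $\|Y\|_2$ and $\|Y'\|_2$ are small enough, then for $k\in\{0,1,2\}$
\begin{gather*}
\|K(Y)f\|_k\le C\|f\|_k,\qquad\|(\delta K)f\|_k\le C\|\delta Y\|_2\|f\|_k,\\
\|(\delta K)f\|_0\le C\|\delta Y\|_1\|f\|_1 .
\end{gather*}
\item Under the same condition, $\|R(Y)\|_1\le C\|Y\|_2$ and $\|\delta R\|_0\le C\|\delta Y\|_1$. Moreover,
\[
\|G(Y,V)\|_1\le C\|Y\|_2,\qquad\|\delta G\|_0\le C\|\delta Y\|_1+C\|Y\|_2\|\delta V\|_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) We argue by induction on the construction of $a$, for all $k$ at once. The linear operations preserve both bounds. Products and exponentials are bounded in the Banach algebra $\rH^l$. So are the admissible reciprocals, by a Neumann series, because $a(Y)$ is close to $a(0)$ in $\rH^l$ by the case $k=l$. For the differences, apply the first rule in \eqref{eq:prod} to
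\begin{gather*}
\delta(a_1a_2)=a_2\,\delta a_1+a_1'\,\delta a_2,\qquad
\delta(a^{-1})=-(aa')^{-1}\delta a,\\
\delta(e^a)=\delta a\int_0^1e^{sa+(1-s)a'}\,\rd s .
\end{gather*}

(b) The first bound follows from (a) and \eqref{eq:prod}. By telescoping, $\delta K$ is a sum of compositions in which one factor is the multiplication by some $\delta a$, while the others are bounded on $\rL^2$, $\rH^1$ and $\rH^2$. Apply the first or the second rule in \eqref{eq:prod} to that factor.

(c) It suffices to consider $R=K\,\partial a$. Then $R(Y)=K(Y)\,\partial(a(Y)-a(0))$ and $\delta R=K(Y)\,\partial\,\delta a+(\delta K)\,\partial a'$, so (a) and (b) apply. The terms of $G$ that contain $V$ are now covered by \eqref{eq:prod}. Finally, $U$ and $U'$ are small in $\rL^\infty$, and $S$ is Lipschitz near $0$ with $S(0)=0$. Hence $\|S(U)\|_1\le C\|U\|_1$ and $\|\delta S\|_0\le C\|\delta U\|_0$.
\end{proof}

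\begin{lem}\label{lem:F}
Let $\eta>0$ be small enough, and suppose that both $(Y,W)$ and $(Y',W')$ satisfy $\|\xi\|_2+\|U\|_3+\|W\|_1\le\eta$. Then
\begin{align}
\|F(Y,W,V)\|_1&\le C\eta\|W\|_1+C\|Y\|_2,\label{eq:F1}\\
\|\delta F\|_0&\le C\eta\big(\|\delta W\|_0+\|\delta U\|_2\big)+C\|\delta Y\|_1+C\|Y\|_2\|\delta V\|_1 .\label{eq:F0}
\end{align}
\end{lem}

\begin{proof}
The term $G$ was treated in Lemma~\ref{lem:coef}(c). By Lemma~\ref{lem:coef}(b), we have $\|(M_\ast-M(Y))W\|_1\le C\eta\|W\|_1$, and the difference of this term satisfies
\[
\|(M_\ast-M(Y))\,\delta W-(\delta M)W'\|_0\le C\eta\big(\|\delta W\|_0+\|\delta Y\|_1\big).
\]
For $w=K(Y)W+w_0(Y)$ and $P:=N(Y)\dz U$, Lemma~\ref{lem:coef} and \eqref{eq:prod} give
\begin{align*}
\|w\|_1&\le C\big(\|W\|_1+\|Y\|_2\big)\le C\eta, & \|\delta w\|_0&\le C\big(\|\delta W\|_0+\|\delta Y\|_1\big),\\
\|P\|_2&\le C\eta, & \|\delta P\|_1&\le C\big(\|\delta U\|_2+\|\delta Y\|_1\big).
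\end{align*}
Insert these bounds into $\|wP\|_1\le C\|w\|_1\|P\|_2$ and
\[
\|\delta(wP)\|_0\le C\|\delta w\|_0\|P\|_2+C\|w'\|_1\|\delta P\|_1 .\qedhere
\]
\end{proof}
\noindent
The $\rH^3$-bound required in Lemma~\ref{lem:F} is supplied by the equation itself.

\begin{lem}\label{lem:H3}
Let $Y\in\rH^2(\T^2)\times\rH^2_\rN$ and $W\in\rH^1$ satisfy \eqref{eq:quasi}. If $r:=\|Y\|_2+\|W\|_1$ is small enough, then $U\in\rH^3_\rN$ and $\|U\|_3\le Cr$.
\end{lem}

\begin{proof}
Put $\Gamma:=wN(Y)$ and $h:=G(Y,V)-M(Y)W+U$, so that
\[
(1-A+\Gamma\dz)U=h .
\]
By Lemma~\ref{lem:coef}, $\|\Gamma\|_1+\|h\|_1\le Cr$. By \eqref{eq:prod}, the operator $\Gamma\dz$ has norm at most $Cr$ both from $\rH^2$ to $\rL^2$ and from $\rH^3$ to $\rH^1$. So \eqref{eq:ell} and a Neumann series show that $1-A+\Gamma\dz\colon\rH^{k+2}_\rN\to\rH^k$ is invertible for $k=0,1$, with inverse bounded by $C$. The case $k=1$ gives a solution of norm at most $Cr$ in $\rH^3_\rN$. By the case $k=0$, this solution is $U$.
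\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:H3}, applied to $(Y_0,U_1)$, gives $U_0\in\rH^3_\rN$ and
\[
\|\xi_0\|_2+\|U_0\|_3\le\nu:=C\eps^2 .
\]
For a parameter $\omega\ge1$, set $m(t):=\omega\nu^2e^{\omega t}$ and $\eta:=m(\tau)^{1/2}$. Then
\begin{equation}\label{eq:m}
\nu^2\le\omega^{-1}m(t)\qquad\text{and}\qquad\int_0^tm\,\rd s\le\omega^{-1}m(t).
\end{equation}
We shall first choose $\omega$ large, and then $\eps_0$ so small that $\eta$ is as small as required. The constants $C$ below depend neither on $\omega$ nor on $\eps$. Define
\begin{gather*}
\mathbb B:=\{U\in\E_1: U(0)=U_0\text{ and }E_1(U;t)\le m(t)\text{ for all }t\in[0,\tau]\},\\
d(U,U')^2:=\sup_{t\le\tau}e^{-\omega t}E_0(U-U';t).
\end{gather*}
The set $\mathbb B$ contains the constant function $U_0$. It is complete for the metric $d$. Indeed, a Cauchy sequence converges in $\E_0$, and the bounds on $E_1$ pass to the limit by weak-$*$ compactness and lower semicontinuity.

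\step{1}{The density}
Let $U\in\mathbb B$. The coefficient $b$ does not involve $\xi$ and vanishes for $U=0$. By Lemma~\ref{lem:coef}(a),
\begin{equation}\label{eq:b}
\|b\|_3\le C\|U\|_3\qquad\text{and}\qquad\|\delta b\|_2\le C\|\delta U\|_2 .
\end{equation}
Equation \eqref{eq:avg} reads $\dt\xi+\divH(\xi b)=-\bar\rho^\ast\divH b$. By Lemma~\ref{lem:trans} and \eqref{eq:m}, it has a unique solution $\xi\in\rC([0,\tau];\rH^2)$ with $\xi(0)=\xi_0$, and $\|\xi(t)\|_2^2\le C\omega^{-1}m(t)$. The equation then gives $\|\dt\xi\|_1\le C\|U\|_2$. Moreover, by the Cauchy--Schwarz inequality and \eqref{eq:m},
\[
\|U(t)\|_2^2\le\nu^2+2\int_0^t\|U\|_2\|\dt U\|_2\,\rd s\le3\omega^{-1/2}m(t).
\]
Thus $Y=(\xi,U)$ satisfies
\begin{equation}\label{eq:Y}
\|Y(t)\|_2^2\le C\omega^{-1/2}m(t),\qquad\|\dt Y(t)\|_1^2\le Cm(t),
\end{equation}
and at every time
\begin{equation}\label{eq:small}
\|\xi\|_2+\|U\|_3+\|\dt U\|_1\le C\eta .
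\end{equation}

\step{2}{The self-map}
Put $f:=F(Y,\dt U,V)$, and let $\Psi(U)$ be the solution from Lemma~\ref{lem:par} with data $U_0$ and $f$. Apply \eqref{eq:F0} to the values of $(Y,\dt U,V)$ at two different times. The functions $\dt U$, $U$, $Y$, $V$ are absolutely continuous in $\rL^2$, $\rH^2$, $\rH^1$, $\rH^1$, respectively. Hence $f$ is absolutely continuous in $\rL^2$, and for almost every $t$
\[
\|\dt f\|_0\le C\eta\big(\|\dt^2U\|_0+\|\dt U\|_2\big)+C\|\dt Y\|_1+C\|Y\|_2 .
\]
Together with \eqref{eq:F1}, \eqref{eq:m} and \eqref{eq:Y}, this gives
\[
\sup_{s\le t}\|f(s)\|_1^2+\int_0^t\|\dt f\|_0^2\,\rd s\le C\big(\eta^2+\omega^{-1/2}\big)m(t).
\]
By Lemma~\ref{lem:par}(b), we have $\Psi(U)\in\E_1$ and
\begin{equation}\label{eq:self}
E_1(\Psi(U);t)\le C\big(\eta^2+\omega^{-1/2}\big)m(t).
\end{equation}

\step{3}{The contraction}
Let $U,U'\in\mathbb B$. The difference of the densities solves
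\[
\dt\,\delta\xi+\divH(b\,\delta\xi)=-\divH\big((\bar\rho^\ast+\xi')\,\delta b\big),\qquad\delta\xi(0)=0 .
\]
Lemma~\ref{lem:trans} with $k=1$ and \eqref{eq:b} give $\|\delta\xi(t)\|_1\le C\int_0^t\|\delta U\|_2\,\rd s$. Hence $\|\delta Y(t)\|_1^2\le CE_0(\delta U;t)$. Now Lemma~\ref{lem:par}(a) and \eqref{eq:F0} with $\delta V=0$ yield
\begin{equation}\label{eq:diff}
E_0(\Psi(U)-\Psi(U');t)\le C\eta^2E_0(\delta U;t)+C\int_0^tE_0(\delta U;s)\,\rd s,
\end{equation}
and therefore
\begin{equation}\label{eq:contr}
d(\Psi(U),\Psi(U'))^2\le C\big(\eta^2+\omega^{-1}\big)\,d(U,U')^2 .
\end{equation}
Choose $\omega$ and then $\eps_0$ so that the factors in \eqref{eq:self} and \eqref{eq:contr} are at most $\frac12$. Then $\Psi$ is a contraction of $\mathbb B$. By \eqref{eq:F}, its fixed point $U\in\E_1$ and the associated $\xi$ solve the reformulated system.

\step{4}{Uniqueness}
Let $Y'$ be a solution in the class of (b) with the same data. Let $[0,t_0]$ be the largest initial interval on which $Y'=Y$, and suppose that $t_0<\tau$. Near $t_0$, the function $Y'$ is small in $\rH^2$. By Lemma~\ref{lem:coef}, both $w'$ and $N(Y')\dz U'$ are continuous in $\rL^2$ and bounded in $\rH^1$ there, and hence continuous in $\rL^4$. So all terms of \eqref{eq:quasi} are continuous in $\rL^2$, and the equation holds at every time near $t_0$. Subtracting the two equations at $t_0$, we find for $Z:=\dt U(t_0)-\dt U'(t_0)$ that
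\[
\|M_\ast Z\|_0=\big\|(M_\ast-M(Y))Z-(K(Y)Z)\,N(Y)\dz U\big\|_0\le C\eta\|Z\|_0 .
\]
Thus $Z=0$ for small $\eta$. By continuity, $\|Y'\|_2+\|\dt U'\|_1\le C\eta$ on $[0,t_1]$ for some $t_1>t_0$. By Lemma~\ref{lem:H3}, $Y'$ then satisfies \eqref{eq:small} on $[0,t_1]$, with a larger constant $C$.

The only bounds used in deriving \eqref{eq:diff} were those in \eqref{eq:small}. Since $U$ and $U'$ both solve \eqref{eq:F}, inequality \eqref{eq:diff} holds on $[0,t_1]$ with $E_0(\delta U;t)$ on the left. For small $\eta$, Gronwall's inequality gives $\delta U=0$, and then $\delta\xi=0$, on $[0,t_1]$. This contradicts the choice of $t_0$ and proves (b).

\step{5}{The remaining assertions}
By Lemma~\ref{lem:coef}(a), $\|\rho-\rho^\ast\|_2+\|T-T^\ast\|_2\le C\eta$. For small $\eta$ this gives the pointwise bounds. The rest of (c) is the equivalence shown in Section~\ref{sec:model}.

By \eqref{eq:b}, we have $b\in\rH^1(0,\tau;\rH^2)\cap\rL^\infty(0,\tau;\rH^3)$. Hence
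\begin{align*}
\dt\bar\rho&=-\divH(\bar\rho\,b)\in\rC([0,\tau];\rH^1),\\
\dt^2\bar\rho&=-\divH(b\,\dt\bar\rho+\bar\rho\,\dt b)\in\rL^2(0,\tau;\rL^2),
\end{align*}
and $h:=\bar\rho\divH b\in\rL^\infty(0,\tau;\rH^2)\cap\rH^1(0,\tau;\rL^2)$. Furthermore, $b\in\rC([0,\tau];\rC^1(\T^2))$ by interpolation, and $\nablaH^2b\in\rL^\infty(0,\tau;\rL^4)$. Differentiate $\dt\rX=b\circ\rX$ once and twice in space. Gronwall's inequality bounds $\nablaH\rX$ and its inverse in $\rL^\infty$, and then $\nablaH^2\rX$ in $\rL^4$, uniformly in $t$. By the chain rule, composition with $\rX(t,\cdot)$ is therefore uniformly bounded on $\rL^2$ and on $\rH^2$. We conclude that
\begin{align*}
\dt(\bar\rho\circ\rX)&=-h\circ\rX\in\rL^\infty(0,\tau;\rH^2),\\
\dt^2(\bar\rho\circ\rX)&=-(\dt h+b\cdot\nablaH h)\circ\rX\in\rL^2(0,\tau;\rL^2).
\end{align*}
This completes the proof of (a).
\end{proof}

\section{Regularity of the averaged density}\label{sec:sharp}
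\noindent
The obstruction behind Proposition~\ref{prop:sharp} is that the equations are Galilean invariant, while the space $\rH^1(0,\tau;\rH^2)$ is not.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose $\xi_0\in\rH^2(\T^2)\setminus\rH^3(\T^2)$ and $c>0$. Consider the three sets of data with this $\xi_0$, with $\theta_0=0$ and $q_0=0$, and with the constant velocities $v_0\in\{0,ce_1,ce_2\}$. At $t=0$ the equations hold with
\[
w=0,\qquad U_1=\big(-T^\ast\nablaH\log(\bar\rho^\ast+\xi_0),0,0\big),\qquad\dt\bar\rho=-v_0\cdot\nablaH\xi_0 .
\]
So both assumptions are satisfied if $c$ and $\|\xi_0\|_2$ are small. Suppose that $\bar\rho\in\rH^1(0,\tau;\rH^2)$ for all three solutions.

Let $Y$ be the solution with $v_0=0$. The map $\Psi$ preserves the non-empty closed subset $\{q=0\}$ of $\mathbb B$, so $q=0$ and $S(U)=0$. By the Galilean invariance of \eqref{eq:full} and Theorem~\ref{thm:main}(b), the other two solutions are
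\[
(\bar\rho,\,v+v_0,\,T,\,0)\big(t,(x,y)-tv_0,z\big).
\]
Thus $\dt\bar\rho-v_0\cdot\nablaH\bar\rho\in\rL^2(0,\tau;\rH^2)$ for all three $v_0$, which implies $\bar\rho\in\rL^2(0,\tau;\rH^3)$.

By \eqref{eq:w} and \eqref{eq:expl}, the only coefficients that are differentiated in $w_0$ and $G_0$ are $U$, $\bar\rho\hat Bv$ and $\bar\rho\hat B\Theta$. These now lie in $\rL^2(0,\tau;\rH^3)$, since $U,\hat B\in\rL^\infty(0,\tau;\rH^3)$. Column operators are bounded on the algebra $\rH^2$, and $\dt U\in\rL^2(0,\tau;\rH^2)$. Hence \eqref{eq:F} gives $(1-A)U\in\rL^2(0,\tau;\rH^2)$. Horizontal derivatives commute with $(1-A)^{-1}$, so $\nablaH U\in\rL^2(0,\tau;\rH^3)$ by \eqref{eq:ell}.

Next, apply Lemma~\ref{lem:coef}(a) with $k=3$ to $U$ and its horizontal translates. This gives $\|\nablaH b\|_3\le C\|\nablaH U\|_3$, and so $b\in\rL^2(0,\tau;\rH^4(\T^2))$. Finally, pick a time at which $\bar\rho\in\rH^3$, and apply Lemma~\ref{lem:trans} with $k=3$ to \eqref{eq:avg}, backward from that time. We obtain $\xi_0\in\rH^3(\T^2)$, a contradiction.
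\end{proof}

\end{document}
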